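\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\tb{tb}
\DeclareMathOperator\rot{rot}

\title[Non-smoothable homeomorphisms of sums of knot traces]{Non-smoothable homeomorphisms of boundary sums of knot traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Galvin and Ladu that a smooth, simply-connected $4$-manifold with boundary can have an infinite topological Torelli group in which only the identity is smoothable. The examples are boundary sums of traces of torus knots. The obstruction is that the first Chern class of a Stein domain vanishes on every smoothly embedded sphere of square $-2$.
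\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Given a compact, oriented, smooth $4$-manifold $X$, write $\Homeo^+(X,\partial X)$ for the group of orientation-preserving homeomorphisms of $X$ that fix $\partial X$ pointwise. A class in $\pi_0\Homeo^+(X,\partial X)$ is \emph{smoothable} if it contains a diffeomorphism. The classes acting as the identity on $H_2(X)$ form the \emph{Torelli group} $\Tor(X,\partial X)$. Homology has integer coefficients throughout.

Our purpose is to give a simple proof of the following theorem.

\begin{thm}[{Galvin--Ladu \cite[Thm.~1.1]{GL}}]\label{thm:main}
There are infinitely many diffeomorphism types of compact, oriented, smooth, simply-connected $4$-manifolds $X$ with connected boundary for which $\Tor(X,\partial X)$ is infinite and the identity is its only smoothable element.
\end{thm}

Let $K_n$ be the right-handed $(2,2n+3)$ torus knot. Let $X_{n,r}$ be the result of attaching $0$-framed $2$-handles to $D^4$ along the split union of $r$ copies of $K_n$. It is compact, oriented, smooth and simply-connected, with connected boundary and $b_2(X_{n,r})=r$. Theorem~\ref{thm:main} therefore follows from the next statement, by varying either $r$ or $n$.

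\begin{thm}\label{thm:examples}
For $n\geq 1$ and $r\geq 2$ we have
\[
\pi_0\Homeo^+(X_{n,r},\partial X_{n,r})=\Tor(X_{n,r},\partial X_{n,r})\cong\Z^{r(r-1)/2},
\]
and no non-trivial element of this group is smoothable. The boundaries $\partial X_{n,r}$ are pairwise non-homeomorphic.
\end{thm}

The manifolds $X_{n,2}$ have the additional features of the first family in \cite{GL}: $b_2=2$, zero intersection form, and distinct boundaries. For $r\geq 3$ we obtain more than is proved there, since the argument of \cite{GL} excludes \emph{all} non-trivial classes only when the Torelli group is cyclic.

For completeness we also recover two companion results of \cite{GL}: a family of examples within one homeomorphism type (Theorem~\ref{thm:exotic}), and smoothable Torelli classes that are not generalised Dehn twists (Corollary~\ref{cor:twists}). Neither is needed for Theorem~\ref{thm:main}.

\subsection{Background}

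Non-smoothable homeomorphisms of closed simply-connected $4$-manifolds go back to Friedman--Morgan \cite{FM} and Donaldson \cite{Don}, and are detected by their action on homology. Building on work of Saeki \cite{Sae}, Orson and Powell \cite{OP} computed the Torelli group of a simply-connected $4$-manifold with boundary, and asked whether it can fail to be realised by diffeomorphisms. Theorem~\ref{thm:main} answered their question.

Galvin and Ladu embed $X$ in a closed $4$-manifold so that the complement has $H^1=0$, and so that some Seiberg--Witten basic class is non-torsion on $\partial X$. They compute the action of a Torelli class on the homology of the closed manifold, and show that the basic class has infinite orbit. Finiteness of the set of basic classes then gives the obstruction. For their first family, the embedding comes from symplectic caps with controlled topology and the basic class from Taubes' theorem. The members of that family are distinguished by the adjunction inequality for Stein domains, together with explicit surfaces in a surgery diagram. Their second family uses an embedding in a blown-up $K3$ surface and the knot surgery formula.

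We replace the closed manifold by a single extra $2$-handle, attached along a meridian. It creates a sphere of square $-2$, and we compare that sphere with its image under a diffeomorphism. No cap has to be constructed, no basic class identified, and no orbit computed. The proof of Theorem~\ref{thm:main} quotes three results, all of which are already used for the first family in \cite{GL}: the computation of the Torelli group, the handle description of Stein domains, and the adjunction inequality. The last of these is proved by gauge theory, so our proof is not independent of gauge theory, but we need the inequality only for spheres of square $-2$.

From \cite{GL} we keep the use of Stein link traces with non-zero rotation numbers, and the idea of extending a map by the identity to a larger manifold. Closing up a disc with a Stein $2$-handle in order to apply the adjunction inequality is a device of Akbulut--Matveyev \cite{AM} and Lisca--Mati\'c \cite{LM98}. Varying the signs of zig-zags to get several Stein structures on one manifold is also standard; see \cite{LM97,AY13}.

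\subsection{Outline}

Section~\ref{sec:variations} recalls the description of the Torelli group by variations. Section~\ref{sec:obstruction} constrains the variation of a diffeomorphism of a Stein domain. In Section~\ref{sec:examples} we deduce Theorem~\ref{thm:examples}, and then construct the homeomorphic family. Section~\ref{sec:twists} treats generalised Dehn twists.

\section{Variations}\label{sec:variations}

If $f\in\Homeo^+(X,\partial X)$ and $z$ is a $2$-chain in $X$ with boundary in $\partial X$, then $z-f(z)$ is a cycle. The \emph{variation} of $f$ is the homomorphism
\[
\Delta_f\colon H_2(X,\partial X)\to H_2(X),\qquad [z]\mapsto [z-f(z)].
\]
It depends only on the class of $f$ in $\pi_0\Homeo^+(X,\partial X)$.

\begin{thm}[{Orson--Powell \cite[Cor.~D]{OP}; see also \cite[Sec.~4]{Sae}}]\label{thm:OP}
Suppose that the $4$-manifold $X$ is compact, oriented and simply-connected, and that $\partial X$ is non-empty and connected. For $[f]\in\Tor(X,\partial X)$, the variation $\Delta_f$ factors uniquely as
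\[
H_2(X,\partial X)\xrightarrow{\ \partial\ }H_1(\partial X)\xrightarrow{\ \kappa_f\ }H_2(\partial X)\longrightarrow H_2(X),
\]
where the last map is induced by inclusion. Under the duality $H_2(\partial X)\cong H_1(\partial X)^*$ the map $\kappa_f$ is a skew-symmetric form, and $[f]\mapsto\kappa_f$ is an isomorphism $\Tor(X,\partial X)\cong\Lambda^2H_1(\partial X)^*$.
\end{thm}

For Theorem~\ref{thm:examples} we use just two consequences. The Torelli group is free abelian of rank $\binom{b_1(\partial X)}{2}$, and a Torelli class with zero variation is trivial.

\section{An obstruction to smoothability}\label{sec:obstruction}

A \emph{Stein handlebody} is a $4$-manifold built from one $0$-handle and finitely many $1$- and $2$-handles, where the $2$-handles are attached along an oriented Legendrian link in standard form and each component $K$ has framing $\tb(K)-1$; see \cite[Ch.~11]{GS}. In the proof of Theorem~\ref{thm:examples} there are no $1$-handles, so the link is given by an ordinary front diagram. We recall two classical results.

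\begin{thm}[{Eliashberg \cite{Eli}, Gompf \cite[Prop.~2.3]{Gom}}]\label{thm:stein}
A Stein handlebody $X$ carries a Stein structure whose first Chern class $c_1(X)$ is represented by the cocycle taking the value $\rot(K)$ on the $2$-handle attached along $K$.
\end{thm}

\begin{thm}[{Adjunction inequality \cite{AM,LM97}; see \cite[Thm.~11.4.7]{GS}, \cite[Thm.~3.4]{AY13}}]\label{thm:adjunction}
Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq0$, smoothly embedded in a Stein handlebody $X$, with $[\Sigma]\neq0$. Then
\[
[\Sigma]^2+|\langle c_1(X),[\Sigma]\rangle|\leq 2g-2.
\]
In particular, $c_1(X)$ vanishes on every smoothly embedded sphere of square $-2$.
\end{thm}

Our obstruction is the following.

\begin{prop}\label{prop:key}
Let $X$ be a Stein handlebody and let $f$ be a diffeomorphism of $X$ fixing $\partial X$ pointwise. Then $\langle c_1(X),\Delta_f(x)\rangle=0$ for every $x\in H_2(X,\partial X)$.
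\end{prop}

\begin{proof}
By uniqueness of collars, we may isotope $f$ relative to $\partial X$ so that it is the identity near $\partial X$. The cocores of the $2$-handles generate $H_2(X,\partial X)$, so we may also assume that $x$ is the class of the cocore of the handle attached along some component $K$.

Add to the diagram a small Legendrian meridian $\mu$ of $K$ with $\tb(\mu)=-1$. Explicitly, draw the standard two-cusped unknot so that its upper arc crosses a strand of $K$ twice, with no other crossings. Push the interior of the meridional disc of $\mu$ into the $0$-handle. This gives a properly embedded disc $D\subset X$ with boundary $\mu$. It is parallel to the cocore, so we can orient it to have $[D]=x$.

Attach a $(-2)$-framed $2$-handle to $X$ along $\mu$. Call the result $\widehat X$, and let $j\colon X\to\widehat X$ be the inclusion. Since $-2=\tb(\mu)-1$, the manifold $\widehat X$ is a Stein handlebody, and $j^*c_1(\widehat X)=c_1(X)$ by Theorem~\ref{thm:stein}. Extend $f$ by the identity on the new handle to an orientation-preserving diffeomorphism $\widehat f$ of $\widehat X$.

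The union of $D$ and the core of the new handle is a smoothly embedded sphere $S$ of square $-2$. Hence $\widehat f(S)$ is also such a sphere, and $c_1(\widehat X)$ vanishes on both by Theorem~\ref{thm:adjunction}. The two spheres agree in the new handle, so
\[
[S]-[\widehat f(S)]=j_*[D-f(D)]=j_*\Delta_f(x).
\]
Evaluating $c_1(\widehat X)$ on both sides gives $0=\langle c_1(X),\Delta_f(x)\rangle$.
\end{proof}

\section{Constructing examples}\label{sec:examples}

\subsection{Family from torus knots}

We apply Proposition~\ref{prop:key} to several Stein structures on the same manifold.

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Write $X=X_{n,r}$, and let $a_1,\dots,a_r$ be the basis of $H_2(X)$ given by the $2$-handles. The linking matrix is zero, so $H_1(\partial X)\cong\Z^r$ and $H_2(\partial X)\to H_2(X)$ is onto. Thus every homeomorphism fixing $\partial X$ acts trivially on $H_2(X)$, and Theorem~\ref{thm:OP} gives
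\[
\pi_0\Homeo^+(X,\partial X)=\Tor(X,\partial X)\cong\Z^{r(r-1)/2}.
\]

The knot $K_n$ has a front with four strands, joined in pairs by two left cusps and two right cusps, in which the middle two strands cross $2n+3$ times. All crossings are positive, so this front has $\tb=(2n+3)-2=2n+1$. Two cusps are traversed upwards and two downwards, so $\rot=0$. Adding $2n$ zig-zags of the same sign gives a Legendrian representative of $K_n$ with $\tb=1$ and $\rot=\pm2n$. The sign can be chosen independently on each of the $r$ components. Since the framings equal $0=\tb-1$, every $\eps\in\{\pm1\}^r$ presents $X$ as a Stein handlebody, with first Chern class $c_\eps$ given by
\[
\langle c_\eps,a_i\rangle=2n\eps_i\qquad(i=1,\dots,r).
\]

Let $f$ be a diffeomorphism of $X$ fixing $\partial X$ pointwise. Let $x\in H_2(X,\partial X)$, and write $\Delta_f(x)=\sum_i k_ia_i$. By Proposition~\ref{prop:key},
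\begin{equation}\label{eq:signs}
2n\sum_{i}\eps_ik_i=0\qquad\text{for all }\eps\in\{\pm1\}^r.
\end{equation}
Changing one sign at a time shows that every $k_i$ is zero. Hence $\Delta_f=0$, and $[f]$ is trivial by Theorem~\ref{thm:OP}. As $b_2(X_{n,r})=r$, this already proves Theorem~\ref{thm:main}.

Finally, $\partial X$ is the connected sum of $r$ copies of the $0$-surgery $Y_n$ on $K_n$. The knot $K_n$ is fibred of genus $n+1$, so $Y_n$ fibres over the circle with closed fibre of genus $n+1$. Therefore $Y_n$ is prime, and its universal abelian cover has first Betti number $2n+2$. By uniqueness of prime decompositions, $\partial X$ determines both $r$ and $n$.
\end{proof}

\subsection{Family from logarithmic transforms}

To obtain examples that are all homeomorphic, as in \cite[Thm.~4.4]{GL}, we take boundary sums with a known exotic family.

Akbulut and Yasui \cite[Secs.~2--3]{AY14} construct, by logarithmic transforms, simply-connected Stein handlebodies $P_q$ for $q\geq1$ (denoted $X_{2q-1}$ there), all bounded by the same homology sphere. They show that $H_2(P_q)$ has a basis $t,s$ with
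\[
t^2=0,\qquad t\cdot s=1,\qquad s^2=-2,\qquad \langle c_1(P_q),t\rangle=0,\qquad |\langle c_1(P_q),s\rangle|=2q.
\]
Two compact, simply-connected, oriented $4$-manifolds bounded by the same homology sphere and having isomorphic even intersection forms are homeomorphic relative to the boundary \cite{Fre,Boy}. Hence the manifolds $Z_q:=X_{1,2}\,\natural\,P_q$ are all homeomorphic relative to the boundary.

\begin{thm}\label{thm:exotic}
For each $q\geq1$, the group $\Tor(Z_q,\partial Z_q)$ is infinite cyclic and the identity is its only smoothable element. Infinitely many of the $Z_q$ are pairwise non-diffeomorphic.
\end{thm}

\begin{proof}
Placing the diagrams side by side, each $\eps\in\{\pm1\}^2$ presents $Z_q$ as a Stein handlebody with first Chern class $c_\eps\oplus c_1(P_q)$. We have $H_1(\partial Z_q)\cong\Z^2$, and the image of $H_2(\partial Z_q)$ in $H_2(Z_q)$ is spanned by $a_1,a_2$. By Theorem~\ref{thm:OP}, the Torelli group is infinite cyclic and the variations of its elements take values in this span. For a smoothable element, Proposition~\ref{prop:key} again gives \eqref{eq:signs}. So its variation is zero and the element is trivial.

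For the last claim we follow the genus argument of \cite{AY14}. Let $g_q$ be the least genus of a closed, connected, oriented, smoothly embedded surface in $Z_q$ of square $\pm2$. Such a surface exists because $s^2=-2$, and $g_q$ is a diffeomorphism invariant. A class $ut+vs+k_1a_1+k_2a_2$ has square $2v(u-v)$, so square $\pm2$ forces $v=\pm1$. After replacing $\eps$ by $-\eps$ if necessary, $c_\eps\oplus c_1(P_q)$ has absolute value at least $2q$ on such a class. Theorem~\ref{thm:adjunction} gives $g_q\geq q$, so $g_q$ takes infinitely many values.
\end{proof}

\section{Generalised Dehn twists}\label{sec:twists}

A loop $\gamma$ of diffeomorphisms of $\partial X$, based at the identity, defines a diffeomorphism $(y,\tau)\mapsto(\gamma_\tau(y),\tau)$ of a collar of $\partial X$. Its extension by the identity to $X$ is called a \emph{generalised Dehn twist}. The stabilisation argument of \cite[Sec.~5]{GL} applies to our examples, and recovers \cite[Thm.~1.2]{GL}.

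\begin{cor}\label{cor:twists}
For each $n\geq1$ there is an $m$ such that $W_n:=X_{n,2}\,\#\,m(S^2\times S^2)$ has the following properties. The group $\Tor(W_n,\partial W_n)$ is infinite cyclic and all of its elements are smoothable. No non-trivial element is represented by a diffeomorphism supported in a collar of $\partial W_n$, and so none is represented by a generalised Dehn twist. The $W_n$ are pairwise non-homeomorphic.
\end{cor}

\begin{proof}
Put $Y=\partial X_{n,2}$. By the smooth part of \cite[Cor.~D]{OP}, each element of $\Lambda^2H_1(Y)^*\cong\Z$ equals $\kappa_h$ for some $m$ and some diffeomorphism $h$ of $X_{n,2}\,\#\,m(S^2\times S^2)$ that fixes $Y$ and acts trivially on homology. Choose $m$ so that a generator is realised. By Theorem~\ref{thm:OP}, the powers of $h$ then represent all of $\Tor(W_n,Y)\cong\Z$.

Now let $f$ be a diffeomorphism of $W_n$ that fixes $Y$ and is supported in a collar $Y\times I$. The same map on a collar in $X_{n,2}$ defines a diffeomorphism $f'$ of $X_{n,2}$. Both $\kappa_f$ and $\kappa_{f'}$ send the class of a $1$-cycle $z$ in $Y$ to
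\[
[z\times I-f(z\times I)]\in H_2(Y\times I)=H_2(Y).
\]
Theorem~\ref{thm:examples} gives $\kappa_{f'}=0$, so $\kappa_f=0$ and $[f]$ is trivial. The $W_n$ are distinguished by their boundaries.
\end{proof}

\end{document}
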